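# The asymptotic equation of state for superconducting cosmic strings

Claude

*Autonomous unpublished manuscript*

**Abstract**

The equation of state of the conducting strings in Witten's U(1)×U(1) model has so far been obtained from numerical solutions and approximate profiles. It is derived here, with error bounds, for weak gauge coupling and a narrow condensate. This includes the whole regime for which Hartmann and Carter proposed empirical parameters for a logarithmic Lagrangian. In that regime the Lagrangian turns out to be cubic, and their condensate coefficient $2\pi$ is replaced by $\pi/2a^2\simeq4.62$, where $a$ is the axial slope of the bare vortex. For strong coupling between the scalars, linear instability of the bare vortex is shown to be necessary as well as sufficient for a conducting ground state, and their threshold constant 1.4 is identified as $4a^2\simeq1.36$. Finally, for arbitrary couplings, it is proved that on energy minimising strings longitudinal perturbations are slower than transverse ones, a property previously known from examples.

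## 1. Introduction

The macroscopic motion of a superconducting string [1], including the behaviour of its vorton states [2], is governed by a worldsheet Lagrangian $L(w)$. Here $w$ is the squared gradient of the carrier phase, and the current has magnitude $\kappa\sqrt{|w|}$, with $\kappa=-2\,dL/dw$.

The numerical work of Peter [3] showed that a linear Lagrangian is inadequate and led to nonlinear models [4], notably

$$L=-m^2-\tfrac12m_\star^2\ln(1+\delta_\star^2w),\qquad \kappa=\frac{\kappa_0}{1+\delta_\star^2w}.\tag{1}$$

Hartmann and Carter [5] related its parameters to those of the field model. In the notation recalled below, their numerical condition for conductivity at weak gauge coupling is

$$c_3\gamma_3<\gamma_2^2q^4<\gamma_2<\gamma_3^2,\tag{2}$$

where $c_3$ appeared to depend on $\gamma_3$ alone and to approach about 1.4. When all three inequalities hold by a wide margin, they proposed

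$$\delta_\star=\frac1{m_2},\qquad \kappa_0=c_2\frac{\gamma_2q^4}{\lambda_{12}},\qquad c_2\simeq2\pi .\tag{3}$$

Other analytic treatments use an assumed condensate profile [6] or linearise about the bare vortex [7, 8]. Battye, Cotterill and Pearson [9] obtain the equation of state numerically and the threshold from the linearised problem. Linearisation cannot exclude a condensate of finite amplitude below that threshold.

A related question is whether the longitudinal speed $c_L$ can exceed the transverse speed $c_T$. The comparison matters for vorton stability [10] and for kink formation [11]. The model of [4] allows $c_L>c_T$ for strong timelike currents, whereas Battye and Cotterill [12] report $c_L\le c_T$ for every field solution known to them.

The aim of this article is to replace these empirical findings by derivations. The main step is to show that inside a narrow condensate the Higgs amplitude acts as the vector potential of a Ginzburg–Landau superconductor, which allows its backreaction to be retained in full.

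## 2. The field model and its string energy

The model has a Higgs field $\Psi_1$ with gauge coupling $e$ and a neutral carrier $\Psi_2$. Their kinetic terms are normalised with a factor $\frac12$, and the potential is

$$\mathcal V=\frac{\lambda_{11}}4(|\Psi_1|^2-\eta_1^2)^2+\frac{\lambda_{12}}2|\Psi_1|^2|\Psi_2|^2+\frac{\lambda_{22}}4|\Psi_2|^2(|\Psi_2|^2-2\eta_2^2).$$

As in [5], put $\alpha^2=e^2/\lambda_{11}$, $\gamma_2=\lambda_{22}/\lambda_{11}$, $\gamma_3=\lambda_{12}/\lambda_{11}$ and $q=\eta_2/\eta_1$. The relevant masses are given by

$$m_1^2=\lambda_{11}\eta_1^2,\qquad M^2=\lambda_{22}\eta_2^2,\qquad m_2^2=\lambda_{12}\eta_1^2-M^2 .$$

A cylindrical string of unit winding has $\Psi_1=\eta_1he^{i\vartheta}$, $\Psi_2=\eta_1fe^{i(kz-\omega t)}$ and $eA_\vartheta=1-P$, with $w=k^2-\omega^2$. The profiles depend on $x=m_1r$. We require $h/x$, $(1-P)/x^2$ and $f$ to be bounded near the axis, and $(h,P,f)\to(1,0,0)$ at infinity.

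Write $\langle Z\rangle=\int_0^\infty Z\,x\,dx$. The field equations are those of the functional

$$E=\pi\Big\langle\frac{P'^2}{\alpha^2x^2}+\frac{P^2h^2}{x^2}+h'^2+\frac{(1-h^2)^2}2\Big\rangle+\pi F[h,f],$$

$$F[h,f]=\big\langle f'^2+(\gamma_3h^2-\nu)f^2+\tfrac12\gamma_2f^4\big\rangle,\qquad \nu=\frac{M^2-w}{m_1^2},$$

each of whose terms is required to be finite. The ground state Lagrangian is

$$L=-\eta_1^2\inf E=-\eta_1^2(E_0-\Delta),\tag{4}$$

where $E_0$ is the minimum with $f=0$. The condensation energy $\Delta\ge0$ is a supremum of affine functions of $\nu$, and is therefore convex. The string is called conducting when $\Delta>0$.

It will be convenient to use the ratios

$$s=\nu/\sqrt{\gamma_2},\qquad \theta=\nu/\gamma_3 .$$

If $s\le0$ then $\Delta=0$. If $s>1$, a wide disc with $h=0$ and $f^2=\nu/\gamma_2$ makes $E$ unbounded below. We therefore take $0<s\le1$ in Sections 3–6. Within (2), the value of $\theta$ at $w=0$ is small as soon as either of the last two inequalities has a wide margin.

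Setting $f^2=\nu g^2/\gamma_2$ gives

$$F=s^2\big\langle g'^2/\nu+(h^2/\theta-1)g^2+\tfrac12g^4\big\rangle .\tag{5}$$

In particular the density of $F$ is at least $-\frac12(1-h^2/\theta)_+^2$, where $Z_\pm=\max(\pm Z,0)$.

With $\mathcal DW=W'+W/x$, expansion of $\langle(f'+Wf)^2\rangle\ge0$ gives

$$\langle f'^2\rangle\ge\langle(\mathcal DW-W^2)f^2\rangle .\tag{6}$$

Throughout, $C$ and the constants implied by $O(\cdot)$ are independent of all the couplings.

## 3. The bare vortex and confinement of the condensate

It is known [13] that $E_0$ is attained by a smooth solution $(h_0,P_0)$. Its profiles lie between 0 and 1, with $h_0$ increasing and $P_0$ decreasing, and they converge exponentially at infinity. Let

$$a=h_0'(0),\qquad h_-=\frac{x}{\sqrt{x^2+4}}.$$

We first show that for $\alpha\le\frac12$,

$$\begin{gathered}h_-\le h_0\le ax,\qquad \tfrac12\le a\le2,\qquad -ax\le(h_0/x)'\le0,\\ (1-P_0^2)/x^2\le3\alpha,\qquad \alpha^2\langle P_0h_0^2\rangle=2 .\end{gathered}\tag{7}$$

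The Higgs equation reads

$$(\mathcal Dh_0)'=x^{-2}\big(x^3(h_0/x)'\big)'=-h_0\big[1-h_0^2+(1-P_0^2)/x^2\big],\tag{8}$$

so $h_0/x$ decreases. Direct differentiation gives $(\mathcal Dh_-)'\ge-h_-(1-h_-^2)$. The ratio $\varrho=h_-/h_0$ thus obeys $(xh_0^2\varrho')'\ge xh_0^4\varrho(\varrho^2-1)$, and cannot have a maximum above 1, even on the axis. Since $\varrho\to1$, we obtain $h_0\ge h_-$ and $a\ge\frac12$.

The magnetic field $B_0=-P_0'/x$ satisfies $\langle B_0\rangle=1$ and $B_0'=-\alpha^2P_0h_0^2/x$. Integration by parts gives the last relation in (7). Stationarity under dilations gives

$$\langle B_0^2\rangle=\tfrac12\alpha^2\langle(1-h_0^2)^2\rangle\le\tfrac12\alpha^2\langle(1-h_-^2)^2\rangle=\alpha^2 .$$

Hence $B_0(1)\le\sqrt2\alpha$ and $1-P_0\le\alpha x/\sqrt2$. Integrating (8) now yields $1>h_0(1)\ge a(1-\frac18-\frac{\sqrt2}{3}\alpha)\ge a/2$. It follows that

$$(1-P_0^2)/x^2\le B_0(0)\le\sqrt2\alpha+\alpha^2a^2/2\le3\alpha .$$

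A further integration of (8) completes (7).

As $\alpha\to0$, these bounds give subsequential convergence to a solution of the ungauged equation that increases from 0 to 1. That solution is unique [14], so $a$ tends to its slope, whose published value is $a_0\simeq0.58319$ [15].

For a general configuration, write $h=h_0u$ and $P=P_0+p$, following the splitting method of [16] (see also [17] for the gauged vortex). Integration by parts, using the equations for $h_0$ and $P_0$, gives

$$\frac{E-E_0}\pi=X+F+\Big\langle\frac{p'^2}{\alpha^2x^2}+\frac{p^2h^2}{x^2}+\frac{2P_0p(h^2-h_0^2)}{x^2}\Big\rangle,\tag{9}$$

$$X=\big\langle h_0^2u'^2+\tfrac12h_0^4(1-u^2)^2\big\rangle .$$

Hardy's inequality in the variable $x^2$ states that $\langle p^2/x^4\rangle\le\langle p'^2/x^2\rangle$. Completing a square, we obtain

$$\frac{E-E_0}\pi\ge J:=X+F-\alpha^2\langle P_0^2h_0^4(1-u^2)^2\rangle\ge(1-2\alpha^2)X+F .\tag{10}$$

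Replacing $u$ by $\min(|u|,1)$ does not increase $J$. In lower bounds we may therefore assume $0\le u\le1$, and we put $v=1-u$.

It must now be shown that the condensate cannot gain energy by opening a wide hole in the Higgs field. The precise statement is that, *for sufficiently small $\alpha$ and $\theta$,*

$$J\le0\quad\Longrightarrow\quad X\le C\theta,\quad\text{and}\quad v\le\tfrac12\ \text{ for }x\ge C\sqrt\theta .\tag{11}$$

For any function $A(x)$, completion of a square gives

$$xh_0^2v'^2\ge-(Av^2)'+\Big(A'-\frac{A^2}{xh_-^2}\Big)v^2 .\tag{12}$$

Since $(1-u^2)^2\ge v^2$, the part of $X$ from $x>R$ is at least $A(R)v(R)^2$ whenever $A=O(x)$ and

$$A'+\tfrac12xh_-^4\ge A^2/(xh_-^2).\tag{13}$$

The boundary term at infinity vanishes along a sequence because $\langle v^2\rangle<\infty$.

Two solutions of (13) are needed. With $\xi=2/\sqrt{x^2+4}$ we have

$$\mathcal Dh_-=\tfrac12\xi(1+\xi^2)\ge\xi^2=1-h_-^2 .\tag{14}$$

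So for $A_1=\frac23xh_-$, condition (13) follows from $(h_-^2-\frac23)^2\ge0$.

For the second solution, define

$$S(x)=\tfrac12\int_0^x(1-h_-^4)\,x\,dx=\xi^2-1-4\ln\xi .$$

The difference $\frac7{10}xh_--S=\frac75(\xi^{-1}-\xi)-S$ has $\xi$-derivative $-(2\xi-1)(\xi^2+\frac65\xi-\frac75)/\xi^2$. Its minimum on $(0,1]$ is thus at $\xi=1$ or $\xi=\frac12$, where its values are $0$ and $2.85-4\ln2>0$. Hence $S\le\frac7{10}xh_-$. For $A_2=1.01\,S$, the left side of (13) is then at least $x/2$, and the right side is at most $0.707^2x<x/2$.

Let $R$ be the largest radius at which $h^2=\theta$. Outside $R$ the density of $F$ is nonnegative. Inside $R$, for $\theta\le\frac12$, we use

$$(h_0^2-h^2)^2-(1-h^2/\theta)_+^2\ge h_0^4-1 .$$

This is trivial when $h^2\ge\theta$, and otherwise follows from $(1-h^2/\theta)^2\le1-2h^2$. Bounding the interior gauge term in (10) by means of (7), we get

$$J\ge(1-2\alpha^2)\,v(R)^2\max\{A_1(R),A_2(R)\}-S(R)-\min\{2,\alpha^2R^2/2\}.\tag{15}$$

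Fix $R_1$ such that $A_1/2>S+2$ beyond $R_1$. Take $\alpha$ so small that $\alpha^2x^2/2<0.005\,S(x)$ on $(0,R_1]$, which is possible since $S\sim x^2/4$ at the axis.

If $R\ge K\sqrt\theta$, then $u(R)^2\le\theta+4/K^2$. For a large fixed $K$ and small $\alpha,\theta$, this makes $(1-2\alpha^2)v(R)^2\ge0.996$, and the right side of (15) is positive. So $J\le0$ forces $R<K\sqrt\theta$.

It follows that $(1-2\alpha^2)X\le-F\le R^2/4\le C\theta$. Together with $A_1v^2\le X$, this proves (11).

## 4. Reduction to a universal core problem

For a slope $b>0$, consider the functional

$$I_b=\langle b^2x^2u'^2\rangle+F[bxu,f],\qquad u(\infty)=1,$$

and set $\Delta_b=-\pi\inf I_b$. Again we may take $0\le u\le1$. The substitutions $x=\sqrt\theta\,y/b$ and $f^2=\nu g^2/\gamma_2$ give

$$\Delta_b=\pi\theta\,G(\tau,\varepsilon),\qquad \tau=s^2/b^2,\qquad \varepsilon=b^2\gamma_3/\nu^2,$$

$$G(\tau,\varepsilon)=-\inf\int_0^\infty\Big[y^2u'^2+\tau\big(\varepsilon g'^2+(y^2u^2-1)g^2+\tfrac12g^4\big)\Big]y\,dy .\tag{16}$$

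In terms of $H=yu$, the first term integrates to $\int(\mathcal DH-2)^2y\,dy$. The integral in (16) is therefore the Ginzburg–Landau Gibbs energy of an order parameter $g$ with azimuthal vector potential $H$, in an applied field of strength 2. The Ginzburg–Landau parameter is $(\tau\varepsilon)^{-1/2}=\sqrt{\gamma_2/\gamma_3}$.

Two properties of $G$ will be needed. The first is a Bogomolny type bound [18]. For $\varepsilon\ge\frac14$, using (6) with $W=2H$ bounds the integral below by that of

$$(\mathcal DH-2)^2+\tfrac12\tau(\mathcal DH-2)g^2+\tfrac12\tau g^4 .$$

This is nonnegative for $\tau\le8$, so

$$G=0\qquad(\varepsilon\ge\tfrac14,\ \tau\le8).\tag{17}$$

For the second, write $\int y^3u'^2dy=2D^2$. The Cauchy–Schwarz inequality gives $v\le D/y$, that is $H\ge y-D$. Minus the integral in (16) is then at most

$$\frac\tau2\int(1-H^2)_+^2\,y\,dy-2D^2\le\frac\tau2\Big(\frac16+\frac{8D}{15}+\frac{D^2}2\Big)-2D^2 .$$

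Maximising over $D$ gives

$$0\le G\le\frac\tau{12}+\frac{16\tau^2}{225(8-\tau)}\qquad(\tau<8).\tag{18}$$

The same estimate shows that $D\le C$ whenever $\tau\le7$ and $I_b\le0$. For $b=a$ we have $\tau\le4$.

The central result is that, *for sufficiently small $\alpha$ and $\theta$ and all $0<s\le1$,*

$$\Delta_{a_+}\le\Delta\le\Delta_{a_-},\qquad a_\pm=a(1\pm\sqrt\theta).\tag{19}$$

From now on $\tau$ and $\varepsilon$ refer to $b=a$. Suppose first that $\varepsilon\le1$, so that $\gamma_3\ge1/(4\theta^2)$, and put $\rho=\theta^{1/3}$.

Both inequalities use the same modification of a pair $(u,f)$. Let $\tilde u=u$ for $x\le\rho$, and $\tilde u=1-v(\rho)\rho^2/x^2$ beyond. This tail minimises $\int_\rho^\infty x^3u'^2dx$, with value $2\rho^2v(\rho)^2$. Let $\tilde f=f\cos\chi$, where $\chi$ rises linearly from 0 to $\pi/2$ on $[\rho/2,\rho]$ and is constant elsewhere.

If $h\ge\rho/9$ for $x\ge\rho/2$, then

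$$F[h,f]\ge F[\sqrt{1-\delta}\,h,\tilde f],\qquad \delta=\frac{81\pi^2}{\gamma_3\rho^4}\le C\theta^{2/3}.\tag{20}$$

Indeed, $f'^2=(f\cos\chi)'^2+(f\sin\chi)'^2-\chi'^2f^2$, and the last term is absorbed by $\delta\gamma_3h^2f^2$. The quadratic terms in $f\sin\chi$ are nonnegative because $(1-\delta)h^2\ge\theta$ on its support. The quartic term only decreases.

For the upper bound in (19), take a configuration with $J\le0$. By (11), inequality (20) applies to $h=h_0u$. By (7), $\sqrt{1-\delta}\,h_0\ge a_-x$ on $[0,\rho]$, and

$$\Omega:=\int_\rho^1\frac{dx}{xh_0^2}\le\frac1{2a^2\rho^2}+C\ln\frac1\rho .$$

The part of $J-F$ from $x>\rho$ is at least

$$\frac{(v(\rho)-v(1))^2}\Omega+\tfrac12A_1(1)v(1)^2\ge\frac{v(\rho)^2}{\Omega+C}\ge2a_-^2\rho^2v(\rho)^2,$$

since $\rho^2\ln(1/\rho)=o(\sqrt\theta)$. Hence $J\ge I_{a_-}[\tilde u,\tilde f]$, which gives $\Delta\le\Delta_{a_-}$.

For the lower bound, take a pair with $I_{a_+}\le0$. Then $v\le C\sqrt\theta/x$, so (20) applies to $h=a_+xu$ and gives $F[a_+xu,f]\ge F[h_0\tilde u,\tilde f]$. Using $(1-\tilde u)^2\le\langle x^2\tilde u'^2\rangle/2x^2$ for $x\le\rho$, and the explicit tail beyond, we find

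$$\langle h_0^4(1-\tilde u^2)^2\rangle\le C\rho^2\langle x^2\tilde u'^2\rangle .$$

Thus $X[\tilde u]\le a_+^2\langle x^2u'^2\rangle$. By (9), the configuration $(h_0\tilde u,P_0,\tilde f)$ has $E-E_0\le\pi I_{a_+}[u,f]$, which gives $\Delta\ge\Delta_{a_+}$.

If $\varepsilon>1$, both outer members of (19) vanish by (17). Raising $\nu$ at fixed $s$ and $\theta$ can only increase $\Delta$, by (5). We may raise it until $\varepsilon=1$, where $\Delta=0$ by the case already treated. This completes the proof of (19).

Finally, $\Delta_b$ is convex in $b^2$, and by (18) it lies between 0 and $C\theta\tau$ for $0.8a\le b\le1.2a$. Its Lipschitz constant near $b=a$ is therefore $O(\theta\tau)$, and (19) gives

$$\boxed{\;L=-\eta_1^2E_0+\pi\eta_1^2\,\theta\,\big[G(\tau,\varepsilon)+O(\tau\sqrt\theta)\big].\;}\tag{21}$$

## 5. The condensation threshold

Let $\mu$ be the lowest eigenvalue of $-\nabla^2+\gamma_3h_0^2$, with eigenfunction $\phi>0$. It depends only on $\gamma_3$ and $\alpha$, and it satisfies $\mu<\gamma_3$ because a two dimensional well always binds.

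When $\nu>\mu$, a small multiple of $\phi$ lowers the energy. This is the familiar linear criterion [7, 9]. We shall prove the converse: *for sufficiently small $\alpha$, sufficiently large $\gamma_3$ and all $s\le1$, the condition $\nu\le\mu$ implies that every configuration with $f\ne0$ has $E>E_0$.*

First, for large $\gamma_3$,

$$2a\sqrt{\gamma_3}-10a^2\le\mu\le2a\sqrt{\gamma_3}.\tag{22}$$

The upper bound is the oscillator value, since $h_0\le ax$. For the lower bound, note that $\mathcal Dh_0\ge2a(1-5h_0^2)$. This follows from (7) for $x\le1$, and from $\mathcal Dh_0\ge0$ for $x\ge1$. It remains to apply (6) with $W=(\sqrt{\gamma_3}-5a)h_0$.

Now suppose $J\le0$ for some $0<\nu\le\mu$. The bracket in (5) is then nonpositive, and $J\le0$ persists for the same $u,g$ when $\nu$ is raised to $\mu$ and $s$ to 1 at fixed $\gamma_3$. So we may assume $\nu=\mu$ and $\gamma_2=\mu^2$. Then $\theta=\mu/\gamma_3$ is small, and (11) applies.

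The function $W_0=-\phi'/\phi$ obeys $\mathcal DW_0-W_0^2+\gamma_3h_0^2=\mu$. Fix a small $\zeta>0$ and put

$$\beta=(1+\zeta)\sqrt{\gamma_3},\qquad \beta_1=\frac{3\gamma_3+\beta^2}{4\beta}<\sqrt{\gamma_3}.$$

We claim that $W_0\ge\beta_1h_0$ when $\gamma_3$ is large. With $\psi=\exp(-\beta_1\int_0^x h_0\,dx)$,

$$\big[x\phi\psi(W_0-\beta_1h_0)\big]'=x\phi\psi\,(\mu-V_1),\qquad V_1=\beta_1\mathcal Dh_0+(\gamma_3-\beta_1^2)h_0^2 .$$

On $[0,\frac12]$, (7) and (8) give $h_0'\ge\frac14$ and $|(\mathcal Dh_0)'|\le3h_0$, so $V_1$ increases there. Beyond that interval, $V_1\ge(\gamma_3-\beta_1^2)/17>\mu$. The square bracket vanishes at both ends, and it first rises and then falls, which proves the claim.

Apply (6) with $W=W_0-\beta h_0v$. This gives

$$F\ge\langle\Xi f^2+\tfrac12\mu^2f^4\rangle\ge-\frac{\langle\Xi_-^2\rangle}{2\mu^2},$$

where

$$\begin{aligned}\Xi&=-\beta\,\mathcal D(h_0v)+2(\beta W_0-\gamma_3h_0)h_0v-(\beta^2-\gamma_3)h_0^2v^2\\&\ge-\beta\,\mathcal D(h_0v)+(\beta^2-\gamma_3)h_0^2v(\tfrac12-v).\end{aligned}$$

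Wherever $v>\frac12$, (11) gives $\gamma_3h_0^2\le C\gamma_3\theta=C\mu$. Hence

$$\Xi_-\le\beta|\mathcal D(h_0v)|+C\zeta\mu v .\tag{23}$$

To compare this with $X$, let $X_1=\langle h_0^2v'^2\rangle$, $X_2=X-X_1$ and $Z=\langle h_0^2(1-h_0^2)v^2\rangle$. Taking $A=xh_-/2$ in (12) and using (14) gives $X_1\ge\langle(\frac14-\frac12h_0^2)v^2\rangle$. Therefore

$$X_1+2X_2-Z\ge\Big\langle\Big[\tfrac14-\tfrac32h_0^2+\big(1+(2-v)^2\big)h_0^4\Big]v^2\Big\rangle\ge\tfrac1{13}\langle v^2\rangle .$$

Where $v\le\frac12$, the last step uses the minimum of $\frac14-\frac32z+\frac{13}4z^2$. Elsewhere it uses $h_0^2\le C\theta$.

It follows that $\langle v^2\rangle\le26X$. Since $Z\le\frac14\langle v^2\rangle$, it also follows that $Z\le\frac{13}{17}(X_1+2X_2)$. Integration by parts with (8) now gives

$$\langle(\mathcal D(h_0v))^2\rangle=X_1+Z+\Big\langle\frac{1-P_0^2}{x^2}h_0^2v^2\Big\rangle\le\Big(\frac{30}{17}+78\alpha\Big)X .$$

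By (22) and $a\ge\frac12$, we have $\beta/\mu\le1+2\zeta$ for large $\gamma_3$. Combining these estimates with (10) and (23),

$$0\ge J\ge\big(\tfrac2{17}-C\zeta-C\alpha\big)X .$$

For small $\zeta$ and $\alpha$ this forces $X=0$, so $h=h_0$. Then $0\ge F\ge\frac12\mu^2\langle f^4\rangle$, and $f=0$ as asserted.

At $w=0$ we have $\nu=\gamma_2q^2$. In this range the first inequality of (2) is thus exactly the condition for conductivity, with

$$c_3=\mu^2/\gamma_3=4a^2+O(\gamma_3^{-1/2}).\tag{24}$$

This explains the independence of $\gamma_2$ and $q$ that was found unexpectedly in [5].

## 6. Formula for the wide margin case

Wide margins in (2) make $\varepsilon$, $\tau$ and $\theta$ all small. Consider first $\varepsilon=0$, with any $\tau\le4$. Eliminating $g$ from (16) leaves

$$G_0(\tau)=\sup\int_0^\infty\Big[\frac\tau2(1-H^2)_+^2-y^2u'^2\Big]y\,dy .$$

The supremum is attained. Along a maximising sequence $D$ is bounded, so $u$ converges locally uniformly on $y>0$ along a subsequence, and the first term is bounded and supported in $y\le1+D$. A maximiser satisfies

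$$y^3u'=\tau\int_0^yz^3u\,(1-z^2u^2)_+\,dz .\tag{25}$$

Consequently $u'\ge0$, and $\mathcal DH=2u+yu'$ increases to 2, so that $0\le H'\le2$.

To restore $\varepsilon$, keep this $u$ and take $g=\sigma/(\sigma+\sqrt\varepsilon)^{1/2}$, where $\sigma=(1-H^2)_+$. Then $(g^2-\sigma)^2\le\varepsilon$. Since $\sigma$ is monotone with bounded slope and bounded support,

$$\int g'^2y\,dy\le C\int_0^1\frac{d\sigma}{\sigma+\sqrt\varepsilon}.$$

For $\varepsilon\le\frac14$ we obtain

$$0\le G_0(\tau)-G(\tau,\varepsilon)\le C\tau\varepsilon\ln(1/\varepsilon).\tag{26}$$

Equation (25) gives $v=O(\tau)$ uniformly, and one iteration gives

$$v=\frac\tau{24}(3-3y^2+y^4)+O(\tau^2)\qquad(y\le1).$$

The function $G_0$ is convex, and wherever it is differentiable,

$$G_0'=\tfrac12\int(1-H^2)_+^2\,y\,dy=\frac1{12}+2\int_0^1y^3(1-y^2)v\,dy+O(\tau^2)=\frac1{12}+\frac\tau{80}+O(\tau^2).$$

Integrating, and using (21) and (26), we arrive at

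$$\boxed{\;\Delta=\frac{\pi\nu^3}{12a^2\gamma_2\gamma_3}\Big[1+\frac{3\tau}{40}+O\Big(\tau^2+\sqrt\theta+\varepsilon\ln\frac1\varepsilon\Big)\Big].\;}\tag{27}$$

The leading term corresponds to the local minimisation used for an order of magnitude estimate in [5], with the true slope $a$ and with $w$ retained.

When convex functions converge on an interval, every limit of their derivatives at an interior point lies between the one sided derivatives of the limit function. We may therefore differentiate once in the limit. As the three margins become wide, at any fixed $w/M^2<1$,

$$\kappa\sim\frac{\pi}{2a^2}\,\frac{\gamma_2q^4}{\lambda_{12}}\Big(1-\frac w{M^2}\Big)^2 .\tag{28}$$

If instead $\gamma_2q^4<1$ is held fixed while $\theta,\varepsilon\to0$, the limiting values of the coefficient in (3) satisfy

$$c_2=\frac{2\pi}{a^2\tau}\,(G_0+2\tau G_0')=\frac\pi{2a^2}\Big[1+\frac{\tau}{8}+O(\tau^2)\Big],\qquad \tau=\frac{\gamma_2q^4}{a^2},\tag{29}$$

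where $G_0'$ denotes a subgradient. Backreaction thus raises $c_2$ above its wide margin value, in the direction of the fitted value $2\pi$.

Formula (28) is incompatible with (1) for any choice of $\delta_\star$. With the choice (3), $M^2\delta_\star^2\to0$, so the logarithmic model predicts $\kappa/\kappa_0\to1$ throughout $0<w<M^2$. Over that interval the true ratio falls from 1 to 0.

## 7. The propagation speeds

This section needs no smallness assumption, and applies to any winding number.

In the rest frame of the string, let $N$ be the conserved density. It is $k$ for a spacelike current, and the charge per unit length for a timelike one. The energy density $U(N)$ determines the tension and the speeds through [4]

$$T=U-N\frac{dU}{dN},\qquad c_T^2=\frac TU,\qquad c_L^2=-\frac{dT}{dU}.$$

For any transverse configuration, let $E_g$, $E_m$ and $E_p$ be its transverse scalar gradient, magnetic and potential energies, and let $\kappa=\int|\Psi_2|^2d^2r$. Its energy at fixed $N$ is $E_g+E_m+E_p$ plus $N^2\kappa/2$ in the spacelike case, or plus $N^2/2\kappa$ in the timelike case.

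A Derrick dilation [19] by a factor $\ell$ leaves $E_g$ unchanged, divides $E_m$ by $\ell^2$, and multiplies $E_p$ and $\kappa$ by $\ell^2$. The first variation of this kind was used for Witten strings in [6]. Minimising over $\ell$ at each $N$ gives, in the two cases respectively,

$$\hat U=E_g+2\sqrt{E_m\,(E_p+N^2\kappa/2)},\qquad \hat U=E_g+2\sqrt{E_p\,(E_m+N^2/2\kappa)} .\tag{30}$$

The last two inequalities of (2) imply $\mathcal V\ge\frac14\lambda_{11}\eta_1^4(h^2+\sqrt{\gamma_2}f^2-1)^2\ge0$. Each expression in (30) then has the form $E_g+2\sqrt{c+dN^2}$, with nonnegative $E_g,c,d$. Its square is concave in $N^2$.

The ground state value of $U^2$ is the infimum of these squares over all configurations. Therefore *$U^2$ is a concave function of $N^2$.*

Denote $d/d(N^2)$ by a dot. Since $UT=U^2-N^2(U^2)^{\displaystyle\cdot}$, concavity shows that $UT$ is nondecreasing and is at least $U(0)^2=m^4$. Also $d(UT)=U(c_T^2-c_L^2)\,dU$. Wherever the speeds are defined, we conclude that

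$$UT\ge m^4,\qquad c_L^2\le c_T^2 .\tag{31}$$

A strict version holds on any smooth branch of solutions with $\kappa>0$ whose second variation at fixed $N$ is nonnegative. This includes metastable branches, and does not require $\mathcal V\ge0$.

Fix a solution on the branch, at $N=N_0>0$. Stationarity under dilation makes the two factors under the root in (30) equal, and hence positive. Its optimal dilations form a trial family that meets the branch at $N_0$. The difference $\hat U-U$ equals half the second variation evaluated on the difference of the two configurations, up to $o((N-N_0)^2)$.

So at $N_0$ the functions $U$ and $\hat U$ have the same value and slope, and the second derivative of $U$ is no larger than that of $\hat U$. This gives

$$\ddot U\le-\frac{\dot U^2}{U-E_g},\qquad \dot U>0 .$$

Using $c_T^2=1-2N^2\dot U/U$ and $c_L^2=1+2N^2\ddot U/\dot U$, we obtain

$$\boxed{\;1-c_L^2\ \ge\ \frac{U}{U-E_g}\,(1-c_T^2)\ >\ 1-c_T^2 .\;}\tag{32}$$

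## 8. Conclusions

For weak gauge coupling and a narrow condensate, the equation of state of the Witten string is given by (21) in terms of a single universal function. When all the margins in (2) are wide, its limiting form for $w<M^2$ is

$$L=-m^2-\frac{\kappa_0M^2}6\Big[1-\Big(1-\frac w{M^2}\Big)^3\Big].$$

Like (1), this has three parameters. They are now derived from the field model:

$$M^2=\lambda_{22}\eta_2^2,\qquad \kappa_0=\frac\pi{2a^2}\,\frac{\lambda_{22}\,q^4}{\lambda_{11}\lambda_{12}},\qquad m^2=\eta_1^2E_0-\frac{\kappa_0M^2}6 .$$

In this limiting model the spacelike current saturates at $w=M^2/5$, far below the value $m_2^2$ implied by (1) and (3). As $\alpha\to0$, the limiting values of the two empirical constants of [5] are

$$c_2=\frac{\pi}{2a_0^2}\simeq4.62,\qquad c_3=4a_0^2\simeq1.36 .$$

These results concern cylindrical ground states of unit winding with a neutral carrier. The required bounds on $\alpha$, $\theta$ and $1/\gamma_3$ are absolute constants that have not been evaluated, and the exactness of the linear threshold at moderate $\gamma_3$ remains open.

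The inequalities (31) and (32) need none of those bounds. They show that a worldsheet model cannot describe an energy minimising string of this field theory in any range where it predicts $c_L>c_T$.
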